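\documentclass[11pt]{amsart}
\usepackage[totalwidth=440pt, totalheight=640pt]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\oQQ}{\overline{\QQ}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\tlog}{\widetilde{\log}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\td}{tran.deg}

\begin{document}

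\title[Iterated semi-abelian exponentials and logarithms]
{Iterated semi-abelian exponentials and logarithms: a short proof of their conditional independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertolin, Philippon, Saha and Saha deduced from their Relative Semi-abelian conjecture that the iterated exponentials and the iterated generalized logarithms of a semi-abelian variety over $\oQQ$ generate algebraically independent fields. We give a short proof of this theorem. The conjectured inequality passes from each level of the logarithmic tower to the next, and at a given level the independence follows from one dimension count.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

M. Waldschmidt asked whether Schanuel conjecture forces the numbers obtained from $\oQQ$ by iterating the exponential to be algebraically independent from those obtained by iterating the logarithm. Cheng et al.\ \cite{C} showed that it does. Philippon, Saha and Saha \cite{PSS} carried the result over to abelian varieties, and Bertolin, Philippon, Saha and Saha \cite{BPSS} to semi-abelian varieties. Our purpose is to give a simpler proof of the last of these theorems.

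Let $A$ be an abelian variety over $\oQQ$, with dual $A^*$, and let $G$ be the extension of $A$ by $\GG_m^s$ parametrized by a point $Q\in A^{*s}(\oQQ)$. Integrating differentials of the first, second and third kind, defined over $\oQQ$, gives the period matrix $\Omega_G$ and the generalized logarithms $\tlog_G$ (\emph{see} Section \ref{sec:log}). The hypothesis of the theorem is \cite[Conjecture 1.3]{BPSS}:

\begin{conjecture}[Relative Semi-abelian conjecture]\label{RSA}
Let $R\in G^n(\CC)$ have image $P\in A^n(\CC)$. Let $B\subset A^n\times A^{*s}$ be the algebraic subgroup generated by $(P,Q)$, put $B_Q=B\cap(A^n\times\{Q\})$, and let $Z(1)\subset\GG_m^{ns}$ be the torus of Construction \ref{BZ}. Then
\[
\td_{\QQ(\Omega_G)}\oQQ\big(\Omega_G,R,\tlog_{G^n}(R)\big)\ \geq\ 2\dim B_Q+\dim Z(1).
\]
\end{conjecture}

\begin{notation}
All fields are subfields of $\CC$, and a bar denotes algebraic closure. A complex point of a variety over $\oQQ$ is \emph{$F$-rational} if its coordinates lie in $F$. Two extensions $F_1,F_2$ of $\oQQ$ are \emph{algebraically independent over $\oQQ$} if every finite subset of $F_1$ has the same transcendence degree over $F_2$ as over $\oQQ$. In that case $F_1\cap F_2=\oQQ$.
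\end{notation}

Starting from $\cE_0=\cL_0=\oQQ$, and allowing all determinations of $\tlog_G$, put
\[
\cE_{m+1}=\overline{\cE_m\big(\exp_G(r):r\in\Lie G(\cE_m)\big)},\qquad
\cL_{m+1}=\overline{\cL_m\big(\tlog_G(R):R\in G(\cL_m)\big)},
\]
and let $\cE=\bigcup_m\cE_m$ and $\cL=\bigcup_m\cL_m$.

\begin{theorem}[{\cite[Theorem 1.6]{BPSS}}]\label{MainThm}
If Conjecture \ref{RSA} holds for $G$, then $\cE$ and $\cL$ are algebraically independent over $\oQQ$.
\end{theorem}

The proof in \cite{BPSS} follows the plan of \cite{C} and \cite{PSS}. It extracts a finite tuple from each tower, and attaches a 1-motive and a torsor to each tuple and to their concatenation. It then applies the conjecture to all three, computes two transcendence degrees exactly, and argues that the third torsor is the product of the first two.

We treat the two towers one after the other, and no product decomposition is needed. The right-hand side of the conjecture is the first Betti number of a subgroup $H\subset G^n$ modulo which $R$ and its generalized logarithms are algebraic over the base field (Proposition \ref{prop:H}). Betti numbers of such groups are additive in exact sequences. So one subtraction carries the inequality from each level of the logarithmic tower to the next (Proposition \ref{prop:tower}). For a suitable tuple $R$ of iterated exponentials, the inequality says that $R$ has transcendence degree at least $\dim H$ over the current level. Independence from the previous level says that it has transcendence degree at most $\dim H$ over $\oQQ$. This proves the theorem.

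Several ingredients come from earlier work. Lemma \ref{lem:E} is the Key Lemma of \cite{C}, and the use of the induction hypothesis through an intersection of fields is common to \cite{C,PSS,BPSS}. The group $H$ corresponds to the group $\widetilde E$ of \cite[\S3.2]{BPSS}, and the sections from which it is built are those behind the deficient points of Jacquinot and Ribet \cite{JR}. Moving a Schanuel inequality to a larger base by subtraction is the usual argument with Hrushovski's predimensions, as in \cite{Z,K}. For $\GG_m$, Broudy and Eterovi\'c \cite{BE} use it to change the common base of the two towers, and then follow \cite{C}. No result of these papers is assumed below. We only quote classical facts on universal vector extensions, from \cite{D} and \cite{Br}.

Section \ref{sec:log} recalls generalized logarithms and Section \ref{sec:torsor} constructs $H$; both are unconditional. Section \ref{sec:tower} deals with the logarithmic tower, and Theorem \ref{MainThm} is proved in Section \ref{sec:proof}. Section \ref{sec:example} illustrates the construction on semi-elliptic surfaces.

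\section{Generalized semi-abelian logarithms}\label{sec:log}

Let $G'$ be a semi-abelian variety over $\oQQ$, with abelian quotient $A'$. Its algebraic subgroups are all defined over $\oQQ$, since their torsion points are Zariski dense. Let $G'^\natural=G'\times_{A'}A'^\natural$ be its universal vector extension. We write $V(G')=\Lie G'^\natural_\CC$, with its $\oQQ$-structure, and $\exp:V(G')\to G'^\natural(\CC)$ for the exponential map. These objects are functorial in $G'$. The kernel of $\exp$ is $\HH_1(G'(\CC),\ZZ)$, whose elements we call \emph{periods}, and by \cite[10.1.8]{D}
\[
V(G')=\HH_1(G'(\CC),\ZZ)\otimes\CC .
\]
For an algebraic subgroup $H\subset G'$ with identity component $H^\circ$, put
\[
V(H)=V(H^\circ),\qquad b(H)=\dim V(H).
\]
It follows that $V(G'/H)=V(G')/V(H)$ and that $b$ is additive in exact sequences. Moreover $b=\dim$ for tori and $b=2\dim$ for abelian varieties.

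\begin{definition}
A \emph{generalized logarithm} of $R\in G'(\CC)$ is a vector $u\in V(G')$ such that $\exp(u)$ lies above $R$ and is algebraic over $\oQQ(R)$.
\end{definition}

The vector of integrals $\tlog_G(R)$ of \cite[Definition 2.4]{BPSS} is such a vector written in coordinates. Indeed, differentials of the second kind are pull-backs of invariant forms of $A^\natural$ by a rational section defined over $\oQQ$, and this section supplies the lift of $R$. Likewise, $\Omega_G$ lists the coordinates of a basis of the periods. Note that every ordinary logarithm $r\in\Lie G'_\CC$ of $R$ is the image of a generalized one: take any $u$ and correct it by a period.

Put $K_0=\overline{\QQ(\Omega_G)}$. The periods of any quotient of a power of $G$ are $K_0$-rational.

\begin{lemma}\label{lem:choice}
Let $f:G'\to G''$ be a homomorphism between quotients of powers of $G$. If $u$ and $v$ are generalized logarithms of $R$ and $f(R)$, then $f(u)-v$ is algebraic over $K_0(R)$.
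\end{lemma}

\begin{proof}
The point $\exp(f(u)-v)$ is algebraic over $\oQQ(R)$ and lies in the vector group $\ker(G''^\natural\to G'')$. If we identify this group with its Lie algebra, $f(u)-v$ is the sum of that point and of a period.
\end{proof}

So for an algebraically closed field $F\supset K_0$, the field
\[
F\langle R\rangle:=\overline{F(R,u)}
\]
does not depend on the generalized logarithm $u$ of $R$, and
\begin{equation}\label{eq:funct}
F\langle f(R)\rangle\subset F\langle R\rangle .
\end{equation}
The left-hand side of Conjecture \ref{RSA} is $\td_{K_0}K_0\langle R\rangle$.

\begin{lemma}\label{lem:upper}
Let $R=\exp_{G^n}(r)$, and let $H\subset G^n$ be an algebraic subgroup such that $F\langle R\bmod H\rangle=F$. Then
\[
\td_{F(R)}F\langle R\rangle\le b(H)\qquad\text{and}\qquad
\td_{F(R,r)}F\langle R\rangle\le b(H)-\dim H .
\]
\end{lemma}

\begin{proof}
Take a generalized logarithm $u$ above $r$. By Lemma \ref{lem:choice}, its images under
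\[
V(G^n)\to V(G^n/H)\qquad\text{and}\qquad V(G^n)\to V(G^n/H)\times\Lie G^n_\CC
\]
are algebraic over $F(R)$ and over $F(R,r)$ respectively. These linear maps are defined over $\oQQ$. Their kernels are $V(H)$ and $\ker(V(H)\twoheadrightarrow\Lie H_\CC)$, of dimensions $b(H)$ and $b(H)-\dim H$.
\end{proof}

\section{The Poincar\'e torsor}\label{sec:torsor}

\subsection{The torus $Z(1)$}
We keep the notation of Conjecture \ref{RSA} and put $T=\GG_m^{ns}$. Let $\cP$ be the $T$-torsor over $A^n\times A^{*s}$ whose $(i,j)$-th component is the Poincar\'e biextension of the $i$-th factor $A$ and the $j$-th factor $A^*$. It has two partial group laws, whose unit sections meet in a point $o$ above $(0,0)$. Its restriction to $A^n\times\{Q\}$ is the group $G^n$, so $R$ is a point of $\cP$ above $(P,Q)$.

\begin{construction}\label{BZ}
Suppose first that $B$ is connected. Let $Z\subset T$ be the smallest algebraic subgroup such that $\cP/Z$ has a section $\sigma$ over $B$ with
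\[
\sigma(0,0)=o\bmod Z,\qquad \sigma(P,Q)=R\bmod Z .
\]
It is the common kernel of the characters $\chi$ of $T$ for which $\chi_*\cP$ has such a section. The torus $Z(1)$ is the identity component of $Z$.

In general one reduces to this case by an isogeny. If $B$ has $N$ components, multiplication by $N$ for both partial laws is an isogeny $\nu$ from $G^n$ to the restriction of $\cP$ to $A^n\times\{NQ\}$, and $Z(1)$ is the torus attached to $\nu(R)$. This replaces $B$ by $B^\circ$, and changes neither $\dim B_Q$ nor $K_0$.
\end{construction}

In \cite[Construction 3.4]{BPSS} this torus is reached, modulo isogenies, in two steps: a first quotient makes the torsor trivial over $B$, and a second one kills the fibre coordinate of $R$. We shall use only the existence of $\sigma$, and not the minimality of $Z$.

\subsection{Exponential coordinates}
We need two classical facts.
\begin{enumerate}[(1)]
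\item The pull-back of the Poincar\'e biextension to $A^\natural\times A^{*\natural}$ has a connection, defined over $\oQQ$, for which both partial laws are horizontal. Its curvature is the invariant $2$-form given by a perfect pairing $\varphi:V(A)\times V(A^*)\to\CC$ defined over $\oQQ$ (\cite[10.2.7--10.2.8]{D}, \emph{see} also \cite{Be}).
\item The regular functions on the universal vector extension of an abelian variety are constant \cite[Proposition 2.3]{Br}. Hence its regular $1$-forms are invariant.
\end{enumerate}

Let $\cP^\natural$ be the pull-back of $\cP$ to $(A^n\times A^{*s})^\natural$, and let $\vartheta$ be the $\Lie T$-valued connection form on $\cP^\natural$ given by (1). Horizontality means that $\vartheta$ is additive for both laws; in particular it vanishes along the unit sections. For $x\in V(A^n)$ and $y\in V(A^{*s})$ put $\Phi(x,y)=(\varphi(x_i,y_j))_{ij}\in\Lie T_\CC$. With the appropriate sign for $\varphi$, the form $\vartheta+\Phi(x,dy)$ defines a flat connection over the vector space $V(A^n)\times V(A^{*s})$. Take its horizontal section through $o$ and multiply it by $\exp_T(t)$. We get a point $e(x,y,t)\in\cP^\natural(\CC)$ above $\exp(x,y)$, holomorphic in $(x,y,t)$, with
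\begin{equation}\label{eq:e}
e(0,0,0)=o,\qquad e^*\vartheta=dt-\Phi(x,dy).
\end{equation}

\begin{lemma}\label{lem:q}
Let $q\in V(A^{*s})$ be a generalized logarithm of $Q$. There is a decomposition $V(G^n)=V(A^n)\times\Lie T_\CC$, defined over $\oQQ$, in which $\exp(x,t)=e(x,q,t)$. Moreover $q$ is $K_0$-rational.
\end{lemma}

\begin{proof}
The restriction of $\cP^\natural$ to $(A^n)^\natural\times\{\exp q\}$ is $(G^n)^\natural$. On this group $\vartheta$ is an invariant form, defined over $\oQQ$ because $\exp q$ is. It gives the projection $V(G^n)\to\Lie T_\CC$.

Two lifts to $\cP^\natural$ of a map from a vector space to the base coincide if they agree at one point and pull $\vartheta$ back to the same form. We apply this three times, using \eqref{eq:e}. First, $e(x,0,0)$ is the unit above $(\exp x,0)$, so $e(\lambda,0,0)=o$ for every period $\lambda$ of $A^n$. Next, $e(\lambda,y,\Phi(\lambda,y))$ is the unit above $(0,\exp y)$. In particular $e(0,q,0)$ is the neutral element of $(G^n)^\natural$, and so, finally, $e(x,q,t)=\exp(x,t)$.

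It follows that $(\lambda,\Phi(\lambda,q))$ is a period of $G^n$, so $\Phi(\lambda,q)$ is $K_0$-rational. The periods of $A$ are $K_0$-rational and span $V(A)$, and $\varphi$ is perfect. Hence $q$ is $K_0$-rational.
\end{proof}

\subsection{The subgroup attached to a point}

\begin{proposition}\label{prop:H}
For every $R\in G^n(\CC)$ there is an algebraic subgroup $H\subset G^n$ such that $R\bmod H$ is $\oQQ$-rational, $K_0\langle R\bmod H\rangle=K_0$, and $b(H)=2\dim B_Q+\dim Z(1)$.
\end{proposition}

\begin{proof}
If $H$ suits $\nu(R)$ then $\nu^{-1}(H)$ suits $R$, so we may assume that $B$ is connected. As $B$ is complete, $\sigma$ is determined by its value at the origin, and is therefore defined over $\oQQ$.

Let $B_0\subset A^n$ be the identity component of $\ker(B\to A^{*s})$. Then $(P+B_0)\times\{Q\}$ is a component of the $\oQQ$-variety $B_Q$. Choose a $\oQQ$-rational point $(P_0,Q)$ on it and put $R_0=\sigma(P_0,Q)\in (G^n/Z)(\oQQ)$. The map
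\[
f:B_0\to G^n/Z,\qquad f(X)=\sigma(P_0+X,Q)-R_0,
\]
lifts the inclusion $B_0\subset A^n$. It is a homomorphism, because $f(X+X')-f(X)-f(X')$ maps the complete variety $B_0^2$ to the torus $T/Z$ and vanishes at the origin. Let $H$ be the inverse image of $f(B_0)$ in $G^n$. It is an extension of $B_0$ by $Z$, which gives the value of $b(H)$. Since $R\bmod Z=R_0+f(P-P_0)$, the point $R\bmod H$ is the image of $R_0$, and so is $\oQQ$-rational.

It remains to find a $K_0$-rational generalized logarithm of this point. Pull $\sigma$ back to $\sigma^\natural:B^\natural\to\cP^\natural/Z$ and write
\[
\sigma^\natural(\exp(x,y))=e(x,y,\tau(x,y))\qquad\text{for }(x,y)\in V(B),
\]
where $\tau:V(B)\to\Lie(T/Z)_\CC$ is holomorphic and $\tau(0)=0$. By (2), $\sigma^{\natural*}\vartheta$ is an invariant form defined over $\oQQ$. By \eqref{eq:e}, $d\tau-\Phi(x,dy)$ thus has constant algebraic coefficients. Hence $\tau$ is a polynomial map defined over $\oQQ$.

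Let $(p,q)\in V(B)$ be a generalized logarithm of $(P_0,Q)$. By Lemma \ref{lem:q}, $u=(p,\tau(p,q))$ is a generalized logarithm of $R_0$, and the affine space
\[
L=\{x\in V(A^n):(x,q)\in V(B)\}=p+V(B_0)
\]
is defined over $K_0$. For $x\in L$ we have
\[
(x,\tau(x,q))=u+f(x-p).
\]
Indeed both sides have the same exponential by the definition of $f$, they are continuous in $x$, and they agree at $x=p$. When $x\in L$ is $K_0$-rational, so is the left-hand side. Therefore the image of $u$ in $V(G^n/H)$, which is a generalized logarithm of $R\bmod H$, is $K_0$-rational.
\end{proof}

\section{The Relative Semi-abelian conjecture along the logarithmic tower}\label{sec:tower}

Put $K_{-1}=\oQQ$ and keep $K_0=\overline{\QQ(\Omega_G)}$. For $m\ge0$, let $K_{m+1}$ be the directed union of the fields $K_m\langle S\rangle$, where $l\ge1$ and $S\in G^l(K_m)$. These fields are algebraically closed, and $\cL_m\subset K_m$ by induction.

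\begin{proposition}\label{prop:tower}
Assume Conjecture \ref{RSA} for $G$. For all $m\ge0$, $n\ge1$ and $R\in G^n(\CC)$, there is an algebraic subgroup $H\subset G^n$ such that
\begin{enumerate}[\rm(a)]
\item $R\bmod H$ is $K_{m-1}$-rational and $K_m\langle R\bmod H\rangle=K_m$;
\item $\td_{K_m}K_m\langle R\rangle\ge b(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m=0$ this is the conjecture combined with Proposition \ref{prop:H}. Assume the statement for $m$, and let $d=\td_{K_{m+1}}K_{m+1}\langle R\rangle$. Finitely many algebraic relations account for the value of $d$. So there is a point $S\in G^l(K_m)$ such that $K_m\langle R,S\rangle$ has transcendence degree $d$ over $K_m\langle S\rangle$. Let $H'\subset G^n\times G^l$ be the subgroup given at level $m$ for the point $(R,S)$. Projection to $G^l$ yields an exact sequence
\[
0\to H\to H'\to H''\to0,\qquad H\subset G^n,\quad H''\subset G^l .
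\]
We check that $H$ suits $R$ at level $m+1$.

(a) The coset $(R,S)+H'$ and the point $S$ are defined over $K_m$. So is the fibre of this coset above $S$, which is $R+H$. Hence $R\bmod H$ is the image of a point $R'\in G^n(K_m)$, and by \eqref{eq:funct} we have $K_{m+1}\langle R\bmod H\rangle\subset K_{m+1}\langle R'\rangle=K_{m+1}$.

(b) The point $S\bmod H''$ is the image of $(R,S)\bmod H'$, so $K_m\langle S\bmod H''\rangle=K_m$ by \eqref{eq:funct}. As $S$ is $K_m$-rational, Lemma \ref{lem:upper} gives $\td_{K_m}K_m\langle S\rangle\le b(H'')$. Therefore
\[
d=\td_{K_m}K_m\langle R,S\rangle-\td_{K_m}K_m\langle S\rangle\ \ge\ b(H')-b(H'')=b(H).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{lemma}\label{lem:E}
For every finite set $\Sigma\subset\cE$ there is a point $R=\exp_{G^n}(r)\in G^n(\cE)$ such that $\Sigma$ and $r$ are algebraic over $\oQQ(R)$.
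\end{lemma}

\begin{proof}
If $\Sigma\subset\cE_0$, take $r=0$. If $\Sigma\subset\cE_{m+1}$, then $\Sigma$ is algebraic over $\oQQ(\Sigma',\exp_{G^l}(r'))$ for some finite set $\Sigma'\subset\cE_m$ containing the coordinates of $r'$. By induction some $r''$ suits $\Sigma'$, and then $r=(r',r'')$ suits $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Since $\cL\subset\bigcup_mK_m$, it suffices to show that $\cE$ and $K_m$ are algebraically independent over $\oQQ$ for every $m\ge-1$. This is clear for $m=-1$. Let $m\ge0$ and assume it for $m-1$, so that $\cE\cap K_{m-1}=\oQQ$.

Given a finite set $\Sigma\subset\cE$, take $R=\exp_{G^n}(r)$ as in Lemma \ref{lem:E}, and then $H$ as in Proposition \ref{prop:tower}. The point $R\bmod H$ is rational over $\cE\cap K_{m-1}=\oQQ$. So $R$ lies on a coset of $H$ defined over $\oQQ$, and
\[
\td_{\oQQ}\oQQ(R)\le\dim H .
\]
On the other hand $r$ is algebraic over $\oQQ(R)$, so Proposition \ref{prop:tower} and the second inequality of Lemma \ref{lem:upper} give
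\[
\td_{K_m}K_m(R)=\td_{K_m}K_m(R,r)\ \ge\ b(H)-\big(b(H)-\dim H\big)=\dim H .
\]
Thus $R$ has the same transcendence degree over $K_m$ as over $\oQQ$. The field $\overline{\oQQ(R)}$, which contains $\Sigma$, is therefore algebraically independent from $K_m$ over $\oQQ$.
\end{proof}

\section{Semi-elliptic surfaces}\label{sec:example}

We close with an example, which is not needed for the proof. Let $A=A^*$ be an elliptic curve with periods $\omega_1,\omega_2$, quasi-periods $\eta_1,\eta_2$ and Weierstrass function $\zeta$. Take $s=1$, and let $Q$ be a point of infinite order with elliptic logarithm $z$. The periods of the third kind of $G$ are $\eta_iz-\omega_i\zeta(z)$ for $i=1,2$. Legendre's relation lets us solve for $z$ and $\zeta(z)$, so both lie in $K_0$. This is the last assertion of Lemma \ref{lem:q}.

Now let $R\in G(\oQQ)$ lie above $P=Q$. Then $B$ is the diagonal, on which the Poincar\'e bundle has non-zero degree. Hence $\dim B_Q=0$ and $H=Z(1)=\GG_m$. The coset $R+H$ is smaller than the algebraic subgroup generated by $R$, which is $G$. It is larger than the smallest coset defined over $\oQQ$ and containing $R$, which is $\{R\}$. So $R+H$ need not have the minimality property invoked in the proof of \cite[Lemma 5.1]{BPSS}. The proof given here does not rely on that property.

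\end{document}
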